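\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\aaa}{\mathbf{a}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Limit cycles of piecewise linear systems in higher dimension]
{Counting limit cycles of piecewise linear\\ differential systems in higher dimension:\\ finiteness and superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar piecewise linear differential systems with two zones separated by a straight line are now known to have at most three crossing limit cycles. This paper studies the same count in $\R^d$, for limit cycles that cross the separating hyperplane twice, as the planar ones do. When both matrices have real spectrum, we prove that the maximum number $N(d)$ of such cycles is finite and satisfies $d^{(\log d)/5}\leq N(d)\leq 2^{3d^2}$ for large $d$. In particular, no polynomial in the dimension bounds it. The lower bound is realized by hyperbolic attracting cycles of systems formed by two stable nodes without sliding, a configuration that allows at most one limit cycle in the plane. The proof turns the cheapest paths of a weighted graph into sign changes of a displacement function. Finally, we show that the growth is polynomial when the eigenvalues are small integer multiples of a common number, and that one pair of nonreal eigenvalues destroys finiteness of the maximum.
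\end{abstract}

\maketitle

\section{Introduction}

We study the limit cycles of piecewise linear differential systems with two zones separated by a hyperplane:
\begin{equation}\label{s1}
\dot \x =
\left\{\begin{array}{l}
A_L\x+\bb_L, \quad\textrm{if}\quad x_1\leq 0,\\
A_R\x+\bb_R, \quad\textrm{if}\quad x_1\geq 0,
\end{array}\right.
\end{equation}
where $\x=(x_1,\dots,x_d)\in\R^d$, $A_{L}$ and $A_R$ are real $d\times d$ matrices, and $\bb_{L},\bb_R\in\R^d$. Solutions are understood in the sense of Filippov \cite{Filippov}. A point of $\Sigma=\{x_1=0\}$ is a \emph{crossing point} if the first components of the two vector fields are nonzero and have the same sign there. The system has \emph{no sliding} if these two components coincide on $\Sigma$.

For $d=2$, counting the limit cycles of \eqref{s1} took thirty-five years. Lum and Chua \cite{LumChua} conjectured in 1991 that a continuous system has at most one, and Freire et al.\ \cite{FPRT} proved it. For discontinuous systems, Han and Zhang \cite{HanZhang} found two limit cycles. Huan and Yang \cite{HuanYang} then observed three, and Llibre and Ponce \cite{LlibrePonce} confirmed them. Carmona, Fern\'andez-S\'anchez, and Novaes proved uniqueness for systems with no sliding \cite{CFN-unique} and obtained the first uniform upper bound, equal to eight, by means of Khovanski\u{\i}'s theory \cite{CFN-bound}. In \cite{CFN-method} they turned this approach into a procedure for explicit systems, showed that the Huan--Yang example has exactly three limit cycles, and lowered the bound to seven in the focus-focus case. Very recently, Xu and Yu \cite{XuYu} proved that three is the maximum number of crossing limit cycles. For two nodes, the bound is two \cite{ChenLiu}.

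With the planar case settled, one can increase either the number of zones or the dimension. For continuous planar Li\'enard systems with $n$ switching lines, Cai et al.\ \cite{Cai} placed the maximum between $3n-4$ and $2^{28(n+1)^2}$. In higher dimension, limit cycles are usually produced by averaging (see, for instance, \cite{LNZ}). It has also long been known that two zones in $\R^3$ suffice for a Shilnikov homoclinic orbit, and hence for infinitely many periodic orbits \cite{ACT}. These orbits wind around a saddle-focus or make many returns to $\Sigma$.

It is therefore natural to keep the shape of the planar cycles and to exclude rotation inside the zones. We call a periodic orbit of \eqref{s1} a \emph{one-loop orbit} if it meets $\Sigma$ at exactly two points, both of crossing type. It is a \emph{one-loop limit cycle} if it corresponds to an isolated fixed point of the first return map. Every planar crossing limit cycle is of this kind. Let $N(d)$ be the supremum of the number of one-loop limit cycles over all systems \eqref{s1} in $\R^d$ for which $A_L$ and $A_R$ have only real eigenvalues. By \cite{XuYu}, $N(2)\leq3$.

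Such a system has $O(d^2)$ parameters, and in each zone every coordinate of a solution is an exponential polynomial with at most $d$ isolated zeros. One may thus expect a polynomial bound for $N(d)$, like the one Smale asked about for Hilbert's sixteenth problem \cite{Smale}. Our main result shows that there is none. Logarithms are natural unless a base is indicated.

\begin{theorem}\label{main}
The number $N(d)$ is finite for every $d\geq2$ and, for all sufficiently large $d$,
\[
d^{(\log d)/5}\leq N(d)\leq 2^{3d^2}.
\]
Moreover, for all sufficiently large $d$, there is a system \eqref{s1} in $\R^d$ with at least $d^{(\log d)/5}$ hyperbolic attracting one-loop limit cycles such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the system has no sliding;
\item each of $A_L$ and $A_R$ is upper triangular with distinct negative eigenvalues.
\end{enumerate}
\end{theorem}

Section \ref{sec:metho} develops a methodology that associates a system \eqref{s1} with a weighted graph and reads limit cycles from its cheapest paths. Theorem \ref{main} is proved in Section \ref{sec:proof}. In Section \ref{sec:spectra} we treat commensurable and nonreal spectra. The outcome is that the spectrum decides whether the maximum is polynomially bounded, superpolynomial, or infinite.

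Two ingredients come from elsewhere. The upper bound rests on Khovanski\u{\i}'s theory \cite{Kho}, as do those in \cite{CFN-bound,Cai}. The graphs of Section \ref{sec:proof} are a variant of those of Carstensen \cite{Carstensen} and of Mulmuley and Shah \cite{MS} for the parametric shortest path problem; see \cite{GR} for a later version and \cite{HY} for the link with Newton polygons and real zeros. We prove the version that we need in full. To our knowledge, this phenomenon has not been used before to produce limit cycles. Theorem \ref{main} does not determine the true order of growth of $N(d)$, and its lower bound does not cover continuous systems.

\section{Methodology}\label{sec:metho}

This section gives a procedure for building systems \eqref{s1} with many one-loop limit cycles. Subsections \ref{sec:cf}--\ref{sec:df} reduce the problem to the zeros of one function of the flight time. Subsection \ref{sec:net} computes this function for the systems associated with a graph, and Subsection \ref{outline} collects the steps.

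\subsection{Canonical form}\label{sec:cf}

Let $d\geq 3$ and write $\x=(x,y,z)$, with $z=(z_1,\dots,z_{d-2})$. We work with the family
\begin{equation}\label{cf}
\left\{\begin{array}{l}
\dot x=-y\\
\dot y=-1+\e z_1\\
\dot z=B_Lz+e_L
\end{array}\right.\quad \text{for}\quad x<0,
\qquad
\left\{\begin{array}{l}
\dot x=-y\\
\dot y=1\\
\dot z=B_Rz+e_R
\end{array}\right.\quad \text{for}\quad x>0,
\end{equation}
where $\e$ is a small parameter. These systems have no sliding. We assume
\[
(H):\begin{cases}
\text{for $x<0$, the equation of $z_1$ is } \dot z_1=-\sigma z_1, \text{ with }\sigma>0;\\
\text{for all $\tau>0$, the matrix } E(\tau)=e^{\tau B_R}e^{\tau B_L} \text{ has spectral radius less than }1.
\end{cases}
\]
For $\e=0$, the variables $(x,y)$ form a planar center, and they affect $z$ only through the switching times.

\subsection{Half-Poincar\'e maps}

Denote by $\psi_L^t$ and $\psi_R^t$ the flows of $\dot z=B_Lz+e_L$ and $\dot z=B_Rz+e_R$. For $\e=0$, the orbit of a point $(0,y,z)$ with $y>0$ spends the time $2y$ in $x<0$ and reaches $\Sigma$ at $(0,-y,\psi_L^{2y}(z))$. It then spends the time $2y$ in $x>0$ and returns to $(0,y,\psi_R^{2y}\circ\psi_L^{2y}(z))$. All these intersections are transversal. Hence, near any compact subset of $\{y>0\}$ and for small $\e$, both half-maps and their composition $\Pi_\e$ are well defined and analytic in $(y,z,\e)$.

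Along the left arc starting at $(0,y,z)$ we have
\[
\frac{d}{dt}\Big(\frac{y(t)^2}{2}-x(t)\Big)=\e\, y(t)\,z_1e^{-\sigma t},
\qquad y(t)=y-t+O(\e),
\]
while the right half-map only changes the sign of the second coordinate. Therefore
\begin{equation}\label{poincare}
\Pi_\e(y,z)=\Big(y+\e\, m(y)z_1+O(\e^2),\ \ \psi_R^{2y}\circ\psi_L^{2y}(z)+O(\e)\Big),
\end{equation}
where
\[
m(y)=\frac1y\int_0^{2y}(y-t)e^{-\sigma t}\,dt=\frac1y\int_0^{y}(y-t)\big(e^{-\sigma t}-e^{-\sigma(2y-t)}\big)\,dt>0.
\]

\subsection{Displacement function}\label{sec:df}

The affine map $\psi_R^\tau\circ\psi_L^\tau$ has linear part $E(\tau)$. By $(H)$, it has a unique fixed point $\zeta(\tau)$, which depends analytically on $\tau>0$. We call its first coordinate
\[
\delta(\tau):=\zeta_1(\tau)
\]
the \emph{displacement function} of \eqref{cf}. The name is justified by the following Lyapunov--Schmidt reduction.

\begin{proposition}\label{prop:hlc}
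Assume $(H)$. If $\delta$ has $n$ positive zeros at which $\delta'<0$, then system \eqref{cf} has at least $n$ hyperbolic attracting one-loop limit cycles for every sufficiently small $\e>0$.
\end{proposition}

\begin{proof}
Let $\tau^*=2y^*$ be one of these zeros and write $\Pi_\e=(P_\e,Q_\e)$ as in \eqref{poincare}. The matrix $E(\tau^*)-I$ is invertible. Thus, near $y^*$ and for small $\e$, the equation $Q_\e(y,z)=z$ has an analytic solution $z=Z(y,\e)$ with $Z(y,0)=\zeta(2y)$. The remaining fixed point equation is $D(y,\e)=0$, where
\[
D(y,\e):=P_\e(y,Z(y,\e))-y=\e\big(m(y)\delta(2y)+O(\e)\big).
\]
The implicit function theorem, applied to $D/\e$, gives a zero $y(\e)$ that tends to $y^*$. It defines a one-loop orbit, and distinct zeros $\tau^*$ give distinct orbits.

Let $J_\e$ be the Jacobian matrix of $\Pi_\e$ at this fixed point. The matrix $J_0$ is block triangular, with diagonal blocks $1$ and $E(\tau^*)$. Hence $J_\e$ has a real simple eigenvalue $\mu_\e$ close to $1$, and the others are close to those of $E(\tau^*)$, so they lie inside the unit circle. In particular,
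\[
\det(J_\e-I)=(\mu_\e-1)\big(\det(E(\tau^*)-I)+o(1)\big).
\]
On the other hand, the Schur complement formula gives
\[
\det(J_\e-I)=\det(\partial_zQ_\e-I)\,\partial_yD(y(\e),\e).
\]
Comparing the two expressions, we get $\mu_\e-1=2\e\, m(y^*)\delta'(\tau^*)(1+o(1))$. Thus $0<\mu_\e<1$ for small $\e>0$.
\end{proof}

\subsection{Systems associated with a network}\label{sec:net}

A \emph{network} is a finite directed graph whose vertices are divided into layers $V_1,\dots,V_\ell$, every arc going from some $V_i$ to $V_{i+1}$. Each arc $e$ has a \emph{cost} $w(e)\in\R$ and a \emph{sign} $s(e)\in\{-1,1\}$, and each vertex $v$ has a \emph{rate} $r(v)\in\R$. By a \emph{path} we always mean a directed path from $V_1$ to $V_\ell$; if $\ell=1$, it is a single vertex. The sign of a path $\pi$ and its cost at $t\in\R$ are
\[
s(\pi)=\prod_{e\in\pi}s(e),\qquad c_t(\pi)=\sum_{e\in\pi}w(e)+t\sum_{v\in\pi}r(v).
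\]
We say that a network is \emph{$n$-alternating} if
\begin{itemize}
\item $\ell\geq3$ is odd, and $V_1=\{o\}$ and $V_\ell=\{f\}$ are singletons;
\item there are $0\leq t_1<\dots<t_{2n}$ such that, for each $i$, a unique path minimizes $c_{t_i}$, and its sign is $(-1)^{i+1}$.
\end{itemize}

\begin{theorem}\label{thm:method}
Suppose that there is an $n$-alternating network with $\nu$ vertices. Then, for every $d\geq\nu+2$, there is a system \eqref{s1} in $\R^d$ that satisfies {\rm(i)} and {\rm(ii)} and has at least $n$ hyperbolic attracting one-loop limit cycles.
\end{theorem}

\begin{proof}
It is enough to treat $d=\nu+2$. Indeed, adding equations $\dot x_j=-\gamma_jx_j$ in both zones, with generic $\gamma_j>0$, preserves all the required properties.

We introduce one variable $z_v$ for each vertex. They are ordered by decreasing layer, so that $z_1=z_f$. Fix $\rho_0$ and $\sigma$ such that
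\[
0<\rho_v:=r(v)+\rho_0<\sigma\quad\text{for every vertex } v.
\]
The \emph{receiving zone} of $v\in V_i$ is $x>0$ if $i$ is odd and $x<0$ if $i$ is even. The other one is its \emph{sending zone}. Set
\begin{equation}\label{cascade}
\dot z_v=
\begin{cases}
-\rho_vz_v+\displaystyle\sum_{e=(u,v)}a_ez_u+\beta_v&\text{in the receiving zone of }v,\\[2mm]
-\sigma z_v&\text{in the sending zone of }v.
\end{cases}
\end{equation}
Here $\beta_o=1$, $\beta_f=\eta$, and $\beta_v=0$ for the other vertices. The constants $a_e$ and $\eta$ are chosen below. These equations define $B_{L,R}$ and $e_{L,R}$ in \eqref{cf}. Both matrices are upper triangular, and $E(\tau)$ has diagonal entries $e^{-(\rho_v+\sigma)\tau}$. Since $\ell$ is odd, the sending zone of $f$ is $x<0$. Thus $(H)$ holds.

We first compute $\delta$. Consider the periodic solution of \eqref{cascade} that spends the time $\tau$ in each zone, and let $\zeta_v$ be the value of $z_v$ when it leaves its receiving zone. In particular, $\delta(\tau)=\zeta_f$. The variable $z_v$ enters its receiving zone with the value $e^{-\sigma\tau}\zeta_v$. For an arc $(u,v)$, the receiving zone of $v$ is the sending zone of $u$, where $z_u(t)=\zeta_ue^{-\sigma t}$. By variation of constants,
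\[
\zeta_v=k_v(\tau)\sum_{e=(u,v)}a_e\zeta_u+\beta_v\,g_v(\tau),
\]
with the positive functions
\[
k_v(\tau)=\frac{e^{-\rho_v\tau}-e^{-\sigma\tau}}{(\sigma-\rho_v)\big(1-e^{-(\rho_v+\sigma)\tau}\big)},
\qquad
g_v(\tau)=\frac{1-e^{-\rho_v\tau}}{\rho_v\big(1-e^{-(\rho_v+\sigma)\tau}\big)}.
\]
Iterating over the layers, we obtain
\begin{equation}\label{pathsum}
\delta(\tau)=g_o(\tau)S(\tau)+\eta\,g_f(\tau),\qquad
S(\tau)=\sum_{\pi}\ \prod_{e=(u,v)\in\pi}a_ek_v(\tau),
\end{equation}
where the sum runs over all paths.

Next we choose the coefficients. For a large number $\Theta$ and each arc $e=(u,v)$, put
\[
a_e=s(e)\,e^{\Theta(\rho_v-w(e))},\qquad\text{and let}\qquad \tau_i=\Theta(1+t_i),\quad i=1,\dots,2n.
\]
As $\Theta\to\infty$,
\[
a_ek_v(\tau_i)=\frac{s(e)}{\sigma-\rho_v}\,e^{-\Theta(w(e)+\rho_vt_i)}(1+o(1)).
\]
Every path starts at $o$ and has $\ell-1$ arcs. Hence the term of $\pi$ in $S(\tau_i)$ equals
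\[
C_\pi\,s(\pi)\,e^{-\Theta(c_{t_i}(\pi)+\kappa t_i)}(1+o(1)),\qquad \kappa=(\ell-1)\rho_0-r(o),
\]
where $C_\pi>0$ does not depend on $\Theta$. The unique cheapest path dominates the finite sum. We can therefore fix $\Theta$ so that $S(\tau_i)$ has sign $(-1)^{i+1}$ for every $i$.

Write $\delta=g_f\cdot(F+\eta)$, with $F=g_oS/g_f$. By Sard's theorem, we may take $\eta$ so that $-\eta$ is a regular value of $F$, and so small that $\delta(\tau_i)$ still has sign $(-1)^{i+1}$. Then the first zero of $\delta$ in each of the $n$ intervals $(\tau_{2i-1},\tau_{2i})$ has negative derivative. Proposition \ref{prop:hlc} provides $n$ hyperbolic attracting one-loop limit cycles for some $\e>0$.

The matrices of the resulting system are upper triangular, with diagonal entries $0$, $-\rho_v$, and $-\sigma$. An arbitrarily small change makes the diagonal entries of each matrix negative and distinct. The first component of both vector fields is still $-y$ on $\Sigma$, so there is no sliding. The limit cycles persist because they are hyperbolic and cross $\Sigma$ transversally.
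\end{proof}

\subsection{Outline of the methodology}\label{outline}

To obtain $n$ attracting limit cycles one proceeds as follows.
\begin{itemize}
\item[{\bf Step 1:}] Find an $n$-alternating network with few vertices.
\item[{\bf Step 2:}] Write down the equations \eqref{cascade} and insert them in \eqref{cf}.
\item[{\bf Step 3:}] Take $\Theta$ large and then $\eta$ small, so that the function \eqref{pathsum} has $n$ zeros with negative derivative.
\item[{\bf Step 4:}] Take $\e>0$ small and apply Proposition \ref{prop:hlc}.
\end{itemize}
Theorem \ref{thm:method} shows that Steps 2--4 can always be carried out. Only Step 1 remains.

\subsection{Some remarks on the methodology}

\begin{remark}\label{rem:loops}
Each equation in \eqref{cascade} is linear in each zone, and the cycle switches only twice per period. A signal nevertheless advances one layer at each crossing, so the periodic response accumulates products of $\ell-1$ factors. This is why \eqref{pathsum} can have far more terms than the system has parameters.
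\end{remark}

\begin{remark}\label{rem:cont}
For a continuous system, $A_L-A_R$ has rank at most one. In \eqref{cascade} this rank is large, so the construction says nothing about continuous systems.
\end{remark}

\begin{remark}\label{rem:gusfield}
Gusfield \cite{Gusfield} showed that the cheapest path of a graph with $\nu$ vertices changes at most $\nu^{O(\log\nu)}$ times when the costs depend linearly on one parameter. Thus the lower bound in Theorem \ref{main} is the best that Theorem \ref{thm:method} can give, up to the constant in the exponent.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In Subsection \ref{sec:graph} we carry out Step 1. Subsections \ref{sec:lower} and \ref{sec:upper} establish the lower and the upper bound, respectively.

\subsection{Construction of the network}\label{sec:graph}

Fix an integer $q\geq1$ and an even integer $M\geq2$, and put $B=4M$. For a string of digits $\aaa=(\alpha_1,\dots,\alpha_q)\in\{0,\dots,M-1\}^q$, define
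\[
u_j(\aaa)=\sum_{i=j+1}^q\alpha_iB^{\,j+1-i}\quad(0\leq j\leq q),\qquad t(\aaa)=u_0(\aaa).
\]
Then $0\leq u_j(\aaa)<M$ and, for $1\leq j\leq q$,
\begin{equation}\label{digits}
u_{j-1}(\aaa)=\alpha_j+\frac{u_j(\aaa)}{B},\qquad 0\leq\frac{u_j(\aaa)}{B}<\frac14.
\end{equation}
In particular, $t(\aaa)$ increases with the lexicographic order of $\aaa$.

The network will read the digits of $t(\aaa)$ one after another. For an integer $R\geq0$, an \emph{$R$-block} is a network whose first and last layers are both labelled by $\{0,\dots,R\}$. In the next lemma, all costs are evaluated at $t=t(\aaa)$.

\begin{lemma}\label{lem:block}
Let $0\leq j\leq q$, $R\geq0$, $\lambda\in\R$, and $\Omega>0$. There is an $R$-block $G_j(R,\lambda,\Omega)$ with $3^j$ layers, each with at most $R+jM+1$ vertices, and there are real numbers $\varphi(\aaa)$, with the following property. For every $\aaa$ and every $p\in\{0,\dots,R\}$, there is a path $\pi(p,\aaa)$ from $p$ to $p$ such that:
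\begin{enumerate}[label={\rm(\alph*)}]
\item its cost is $\varphi(\aaa)+\lambda\, p\,u_j(\aaa)$;
\item every other path starting at $p$ costs at least $\Omega$ more;
\item if $j\geq1$, its sign is $(-1)^{\alpha_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take a single layer, give the vertex $p$ the rate $\lambda p$, and put $\varphi=0$. Only one path starts at each vertex, so (a) and (b) hold.

Let $j\geq1$. Choose $\Lambda$ so that
\begin{equation}\label{Lambda}
\frac\Lambda4-|\lambda|BRM\geq\Omega.
\end{equation}
For a number $\Omega'>0$ to be fixed later, place in series the three blocks
\[
\begin{aligned}
G^1&=G_{j-1}(R,\ \Lambda+\lambda B,\ \Omega'),\\
G^2&=G_{j-1}(R+M-1,\ -2\Lambda,\ \Omega'),\\
G^3&=G_{j-1}(R,\ \Lambda,\ \Omega'),
\end{aligned}
\]
and reset the signs of all their arcs to $+1$. Connect them as follows, for $m,m'\in\{0,\dots,M-1\}$.
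\begin{itemize}
\item Each vertex $p$ of the last layer of $G^1$ is joined to the vertex $p+m$ of the first layer of $G^2$ by an arc of cost $\Lambda m^2/2-\lambda Bpm$ and sign $(-1)^m$.
\item Each vertex $p$ of the last layer of $G^2$ is joined to the vertex $p-m'$ of the first layer of $G^3$, whenever $0\leq p-m'\leq R$, by an arc of cost $\Lambda (m')^2/2$ and sign $+1$.
\end{itemize}
The result is an $R$-block with the announced number of layers and vertices.

Fix $\aaa$ and a starting vertex $p$. Write $u=u_{j-1}(\aaa)$, and let $\Phi$ be the sum of the three numbers $\varphi(\aaa)$ of $G^1$, $G^2$, and $G^3$. Call a path \emph{regular} if, inside each of these blocks, it follows one of the paths provided for $\aaa$ by the induction hypothesis. A regular path starting at $p$ is determined by its two jumps $m$ and $m'$. It traverses the three blocks at the labels $p$, $p+m$, and $p+m-m'$, so its cost is
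\[
\Phi+u\big[(\Lambda+\lambda B)p-2\Lambda(p+m)+\Lambda(p+m-m')\big]+\frac\Lambda2\big(m^2+(m')^2\big)-\lambda Bpm.
\]
With $\chi(m)=m^2/2-mu$, this equals
\begin{equation}\label{regular}
\Phi+\Lambda\chi(m)+\Lambda\chi(m')+\lambda Bp\,(u-m).
\end{equation}

Let $\pi(p,\aaa)$ be the regular path with $m=m'=\alpha_j$. It ends at $p$ and has sign $(-1)^{\alpha_j}$, which is (c). By \eqref{digits} and \eqref{regular}, it satisfies (a) with $\varphi(\aaa)=\Phi+2\Lambda\chi(\alpha_j)$, a number that does not depend on $p$.

It remains to prove (b). If $m\neq\alpha_j$, then \eqref{digits} gives
\[
\chi(m)-\chi(\alpha_j)=\frac{(m-u)^2-(\alpha_j-u)^2}{2}\geq\frac{(3/4)^2-(1/4)^2}{2}=\frac14.
\]
Hence, by \eqref{regular} and \eqref{Lambda}, every other regular path starting at $p$ costs at least $\Omega$ more than $\pi(p,\aaa)$.

Now consider a path that is not regular. Inside each block, its cost is at least the value given by (a) for the vertex at which it enters. In at least one block, it exceeds this value by $\Omega'$ or more. The costs of the connecting arcs and the terms linear in $u$ are bounded in terms of $R$, $M$, $\lambda$, and $\Lambda$ only. Thus there is a constant $C$, independent of $\Omega'$, $p$, and $\aaa$, such that this path costs at least $\Phi+\Omega'-C$, while $\pi(p,\aaa)$ costs at most $\Phi+C$. Taking $\Omega'=\Omega+2C$ completes the proof.
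\end{proof}

\begin{proposition}\label{prop:network}
There is an $(M^q/2)$-alternating network with at most $3^q(qM+1)$ vertices.
\end{proposition}

\begin{proof}
Take $G_q(0,0,1)$. It has an odd number $3^q\geq3$ of layers, and the first and last ones are singletons. At each of the $M^q$ points $t(\aaa)\geq0$ it has a unique cheapest path, whose sign is $(-1)^{\alpha_q}$. Since $M$ is even, this sign alternates as $\aaa$ runs in lexicographic order, starting with $+1$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

By Proposition \ref{prop:network} and Theorem \ref{thm:method}, whenever
\begin{equation}\label{dimension}
d\geq3^q(qM+1)+2,
\end{equation}
there is a system in $\R^d$ that satisfies (i) and (ii) and has at least $M^q/2$ hyperbolic attracting one-loop limit cycles.

For large $d$, take $q=\lfloor\frac12\log_3d\rfloor$, and let $M$ be the largest even integer satisfying \eqref{dimension}. Since $3^q\leq\sqrt d$, we have $M\geq\sqrt d/(2q)$. Consequently,
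\[
\log\frac{M^q}{2}\geq\Big(\frac{1}{4\log3}-o(1)\Big)(\log d)^2.
\]
As $4\log3<5$, the number of limit cycles exceeds $d^{(\log d)/5}$ for all sufficiently large $d$.

\subsection{The upper bound}\label{sec:upper}

We use Khovanski\u{\i}'s bound for the number of connected components of a Pfaffian set \cite{Kho}, in the form given in \cite[Corollary 3.3]{GV}. The following statement is its specialization to two variables and a chain of exponentials.

\begin{theorem}[Khovanski\u{\i}]\label{thm:kho}
Let $\ell_1,\dots,\ell_k$ be real linear forms on $\R^2$, and let $\Delta$ be a real polynomial of degree at most $\beta$ in $\tau_1$, $\tau_2$, $e^{\ell_1(\tau)},\dots,e^{\ell_k(\tau)}$. Then $\{\tau\in\R^2:\Delta(\tau)=0\}$ has at most
$2^{k(k-1)/2+2}\beta^2(3\beta+1)^k$ connected components.
\end{theorem}

We say that a matrix has \emph{type $(\rho,h)$} if there is a set of at most $\rho$ real numbers such that each eigenvalue is a sum of at most $h$ of them, repetitions and the empty sum being allowed. Every $d\times d$ matrix with real spectrum has type $(d,1)$.

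\begin{proposition}\label{prop:upper}
If $A_L$ and $A_R$ have type $(\rho,h)$, with $\rho,h\geq1$, then system \eqref{s1} has at most
\[
2^{2\rho^2}\big(8d(d+h)\big)^{2\rho+2}
\]
one-loop limit cycles.
\end{proposition}

\begin{proof}
Let $\phi_L^t$ and $\phi_R^t$ be the flows of the two affine systems. Suppose that a one-loop orbit enters $x_1<0$ at $p\in\Sigma$ and spends the times $\tau_1$ and $\tau_2$ in the left and right zones. Then
\begin{equation}\label{closing}
\big(\phi_L^{\tau_1}(p)\big)_1=0,\qquad \phi_L^{\tau_1}(p)=\phi_R^{-\tau_2}(p).
\end{equation}
For fixed $\tau=(\tau_1,\tau_2)$, these are $d+1$ affine equations in the $d-1$ coordinates of $p$. Write them as $K(\tau)p=k(\tau)$. Let $\Delta(\tau)$ be the sum of the squares of the $d\times d$ minors of the $(d+1)\times d$ matrix $\big(K(\tau)\,|\,k(\tau)\big)$.

Let $(\tau^*,p^*)$ correspond to a one-loop limit cycle. Then $\Delta(\tau^*)=0$. By transversality, every solution $(\tau,p)$ of \eqref{closing} close to $(\tau^*,p^*)$ corresponds to a one-loop orbit through $p$ with flight times $\tau$. Since the cycle is isolated, $(\tau^*,p^*)$ is an isolated solution of \eqref{closing}. In particular, $K(\tau^*)$ has rank $d-1$, for otherwise a line of solutions would pass through $p^*$. It follows that $\tau^*$ determines the cycle.

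For $\tau$ near $\tau^*$, the matrix $K(\tau)$ still has rank $d-1$. If in addition $\Delta(\tau)=0$, then \eqref{closing} has a unique solution $p$, which tends to $p^*$ as $\tau\to\tau^*$. Therefore $\tau^*$ is an isolated zero of $\Delta$. We conclude that the number of one-loop limit cycles is at most the number of connected components of $\{\Delta=0\}$.

Each coefficient of the affine map $\phi_L^{\tau_1}$ is a linear combination of functions $\tau_1^ie^{\lambda\tau_1}$, where $i\leq d$ and $\lambda$ is zero or an eigenvalue of $A_L$. The same holds for $\phi_R^{-\tau_2}$, with $-\tau_2$ and $A_R$. Thus the entries of $K$ and $k$ are polynomials of degree at most $d+h$ in $\tau_1$, $\tau_2$, and $2\rho$ exponentials of linear forms. Hence $\Delta$ has degree at most $\beta=2d(d+h)$, and Theorem \ref{thm:kho} bounds the number of components by
\[
2^{\rho(2\rho-1)+2}\beta^2(3\beta+1)^{2\rho}\leq2^{2\rho^2}(4\beta)^{2\rho+2}.\qedhere
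\]
\end{proof}

Taking $(\rho,h)=(d,1)$, we obtain $N(d)\leq2^{2d^2}\big(8d(d+1)\big)^{2d+2}$ for every $d\geq2$. This is at most $2^{3d^2}$ for large $d$, which completes the proof of Theorem \ref{main}.

\section{Methodology applied to other spectra}\label{sec:spectra}

We finish with the two regimes that lie on either side of Theorem \ref{main}. The first shows that superpolynomial growth requires eigenvalues that are not small multiples of a common number.

\begin{corollary}\label{cor:comm}
Let $h\geq1$ be an integer. Assume that there are $\omega_L,\omega_R\in\R$ such that the eigenvalues of $A_L$ and $A_R$ belong to $\{j\omega_L: j\in\mathbb Z,\ |j|\leq h\}$ and $\{j\omega_R: j\in\mathbb Z,\ |j|\leq h\}$, respectively. Then system \eqref{s1} has at most $2^8\big(8d(d+h)\big)^6$ one-loop limit cycles.
\end{corollary}

\begin{proof}
The sets $\{\pm\omega_L\}$ and $\{\pm\omega_R\}$ show that both matrices have type $(2,h)$. Apply Proposition \ref{prop:upper}.
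\end{proof}

The second shows that the hypothesis of real spectra cannot be dropped, even if only attracting cycles are counted.

\begin{theorem}\label{thm:focus}
For every $d\geq4$ and every $n$, there is a system \eqref{s1} in $\R^d$ with no sliding and at least $n$ hyperbolic attracting one-loop limit cycles, such that $A_L$ has real spectrum and $A_R$ has exactly one pair of nonreal eigenvalues.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{thm:method}, we may assume $d=4$. Identify $z=(z_1,z_2)$ with $z_1+iz_2\in\C$, and consider \eqref{cf} with
\[
\dot z=-z\quad\text{for}\quad x<0,\qquad \dot z=(-1+i)(z-i)\quad\text{for}\quad x>0.
\]
The spectra are as stated. The map $E(\tau)$ is multiplication by $e^{(-2+i)\tau}$, so $(H)$ holds with $\sigma=1$. The fixed point equation is $\zeta=i+e^{(-1+i)\tau}(e^{-\tau}\zeta-i)$, which gives
\[
\zeta(\tau)=i\,\frac{1-e^{(-1+i)\tau}}{1-e^{(-2+i)\tau}},
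\qquad
\delta(\tau)=\operatorname{Re}\zeta(\tau)=\frac{(e^{-\tau}-e^{-2\tau})\sin\tau}{\big|1-e^{(-2+i)\tau}\big|^2}.
\]
This function vanishes with negative derivative at every positive odd multiple of $\pi$. The result follows from Proposition \ref{prop:hlc}.
\end{proof}

\begin{remark}
Two questions remain open. The first is whether $N(d)$ is quasi-polynomial or grows faster; by Remark \ref{rem:gusfield}, a faster growth would need a different mechanism. The second is whether a polynomial bound holds for continuous systems with real spectra, which would be a higher-dimensional counterpart of the Lum--Chua conjecture.
\end{remark}

\end{document}
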